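\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\aver}[1]{\langle #1\rangle}

\title[Inverse transport without angular cutoff]{Inverse Boundary Problem for the Transport Equation without Angular Cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider stationary radiative transport with a non-integrable scattering kernel of size $|\theta-\theta'|^{-(n-1)-m}$, $0<m<1$. Such a medium transmits no ballistic light. For coefficients in a Gevrey class $G^\gamma$, $1<\gamma<1/m$, we prove that the albedo operator determines $m$ and, if $n\ge3$, the absorption and the whole anisotropic kernel up to a gauge transformation. The coefficients need not be small. In isotropic media there is no gauge, and a bounded two photon absorption coefficient is determined as well. This includes the fractional Fokker--Planck equation of order $s<1/2$ in every dimension $n\ge2$.
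\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the determination of a medium in which small angle scattering is so frequent that the total cross section is infinite. Such media arise as limits of generalized Henyey--Greenstein kernels \cite{AS,BP} and from waves in random media with long range correlations \cite{GPR}. They also model biological tissue. The Whittle--Mat\'ern phase function behaves like $(1+c|\theta-\theta'|^2)^{-D/2}$, and for a mass fractal with $2<D<3$, see \cite{Rogers}, its rescaled limit as $c\to\infty$ has the singularity studied here, with $m=D-2$.

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex domain with outer normal $\mathbf n$. Put $d=n-1$, let $\Sp$ be the unit sphere, and let $\Gamma_\pm$ be the part of $\partial\Omega\times\Sp$ where $\pm\mathbf n\cdot\theta>0$. The photon density solves
\begin{equation}\label{model}
\begin{gathered}
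\theta\cdot\nabla_xu+Lu+\sigma_b(x)\aver u u=0\ \text{ in }\Omega\times\Sp,\qquad u=f_-\ \text{ on }\Gamma_-,\\
Lu(x,\theta)=\sigma(x,\theta)u(x,\theta)+\int_\Sp k(x,\theta',\theta)\big(u(x,\theta)-u(x,\theta')\big)\,d\theta',
\end{gathered}
\end{equation}
where $\aver u=\int_\Sp u\,d\theta$. Here $\sigma$ is the absorption and $\sigma_b$ is the two photon absorption coefficient. The scattering kernel is
\begin{equation}\label{kernel}
k(x,\theta',\theta)=\frac{b(x,\theta',\theta)}{|\theta-\theta'|^{d+m}}+b_0(x,\theta',\theta),\qquad 0<m<1 .
\end{equation}
When $k=b(x)|\theta-\theta'|^{-d-2s}$ and $\sigma_b=0$, this is the fractional Fokker--Planck equation of \cite{AS,BP}. The data is the \emph{albedo} operator $f_-\mapsto u|_{\Gamma_+}$. We denote by $\cA$ the linear one, corresponding to $\sigma_b=0$.

For integrable $k$ and $n\ge3$, Choulli and Stefanov \cite{CS} recovered an isotropic attenuation and $k$ from $\cA$. Stefanov and Tamasan \cite{ST} allowed direction dependent attenuation and identified the gauge. The planar case with small $k$ is treated in \cite{SU}, stability in \cite{BJ}, and a survey is \cite{Bal}. Stefanov and Zhong \cite{SZ} recovered $\sigma_b$ in addition; for later work on nonlinear absorption see \cite{LUZ,RZ}. The uniqueness proofs in \cite{CS,ST,SU,SZ} split the albedo operator into ballistic, single scattering and multiple scattering parts. For \eqref{kernel} with $b>0$, every photon scatters infinitely often on any piece of its path, and this splitting does not exist. The direct problem for such kernels is studied in \cite{AS,GPR,BP}. On the inverse side, \cite{CLW} analyzes the conditioning of a linearized problem in the Fokker--Planck limit, and \cite{BP2} studies the detection of a laser beam in a forward-peaked medium. We know of no earlier uniqueness theorem for the stationary albedo operator with a non-integrable kernel.

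Our main result, Theorem~\ref{main}, removes the integrability assumption from the results of \cite{CS,ST}. If the coefficients belong to $G^\gamma$ with $1<\gamma<1/m$ and $n\ge3$, then $\cA$ determines $m$, and it determines $(\sigma,k)$ up to a gauge. These Gevrey classes contain bump functions, so the two media being compared may differ only in a small interior ball. The strength $b(x,\theta,\theta)$ of the singularity is determined at \emph{every point} of a chord by measurements near the two ends of that chord, see Theorem~\ref{thm_b}. Ballistic light would give only an integral over the chord. For isotropic media, Theorem~\ref{thm_iso} gives uniqueness of $\sigma$, $k$ and $\sigma_b$. We do not treat $m\ge1$, coefficients of finite smoothness, or general kernels away from the diagonal when $n=2$.

The proof runs as follows. An oscillation of frequency $\kappa$ crosses the medium with a factor of size $e^{-C\kappa^m}$. This is below the $O(\kappa^{-\infty})$ error of smooth geometric optics, but above the error $e^{-c\kappa^{1/\gamma}}$ that Gevrey regularity allows. We construct solutions of the equation and of its transpose with that accuracy. Their angular frequency varies linearly along a ray, and changing the slope produces all moments of the unknown along the ray. This determines the expansion of $k$ at the diagonal. Large angle scattering is seen only where the angular frequency vanishes. We therefore carry the solutions through such a focus, and let two of them focus at the same point from different directions.

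Amplitudes of sub-exponential size in Gevrey classes go back to the theory of weakly hyperbolic equations, see \cite{CZ}. Geometric optics with fractional power damping was recently used by Grebnev and Stefanov \cite{GS} in an inverse problem for a wave equation with singular memory. Our last step is an oscillatory version of the crossing of two rays in \cite{CS}.

Section~\ref{pre} contains the well posedness of the direct problem and the construction of the special solutions. The linear inverse problem is solved in Section~\ref{sec_main}. Isotropic media and two photon absorption are the subject of Section~\ref{sec_iso}.

\section{Preliminaries}\label{pre}

Fix $\gamma>1$ and set $\beta=1/\gamma$. A family of functions is \emph{bounded in $G^\gamma$} if $|\partial^\nu f|\le C^{1+|\nu|}\nu!^\gamma$ with one constant $C$. We write $f=O(M)$ in $G^\gamma$ if $f/M$ is bounded in $G^\gamma$. Gevrey functions on $\bar\Omega$ are restrictions of Gevrey functions on a neighborhood. We assume that $\partial\Omega$ is of class $G^\gamma$. We use the standard facts \cite{Rodino} that $G^\gamma$ contains cutoff functions, that it is stable under products, compositions and implicit functions, and that for $f$ supported in a fixed compact set,
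\begin{equation}\label{PW}
f=O(M)\text{ in }G^\gamma\quad\Longrightarrow\quad|\hat f(\Xi)|\le CMe^{-c|\Xi|^\beta}.
\end{equation}

\subsection{The direct problem}
Let $X=\theta\cdot\nabla_x$ and $P=X+L$. We use the bilinear forms
\[
(u,v)=\int_{\Omega\times\Sp}uv,\qquad\cB(u,v)=\int_{\partial\Omega\times\Sp}uv\,\mathbf n\cdot\theta .
\]
The transpose of $P$ is $P^*=-X+L^*$, where $L^*$ has the form \eqref{model} with
\[
k^*(x,\theta',\theta)=k(x,\theta,\theta'),\qquad\sigma^*=\sigma+\int_\Sp(k-k^*)(x,\theta',\theta)\,d\theta'.
\]
This integral converges because $m<1$. For the same reason, $L$ and $L^*$ map functions that are Lipschitz in $\theta$ to bounded functions.

\begin{definition}
The pair $(\sigma,k)$ is \emph{admissible of order $m$} if
\begin{enumerate}
\item $0<m<1/\gamma$, and $k$ has the form \eqref{kernel} with $b(x,\theta,\theta)\not\equiv0$,
\item $\sigma$, $b$, $b_0$ are real and of class $G^\gamma$ in all variables, for $x\in\bar\Omega$,
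\item $k\ge0$, $\sigma\ge0$ and $\sigma^*\ge0$.
\end{enumerate}
\end{definition}

Condition (3) is the usual subcriticality condition \cite{DL}. A bounded function $u$, given together with bounded boundary values on $\Gamma_\pm$, is a \emph{solution} of $Pu=F$ if
\begin{equation}\label{green}
\cB(u,v)=(F,v)-(u,P^*v)
\end{equation}
for all Lipschitz $v$ on $\bar\Omega\times\Sp$. Lipschitz functions are solutions with $F=Pu$.

\begin{lemma}\label{direct}
Let $(\sigma,k)$ be admissible, and let $F$, $f_-$ be bounded. Then $Pu=F$, $u|_{\Gamma_-}=f_-$ has a unique solution, with the following properties.
\begin{enumerate}
\item $u$ and $u|_{\Gamma_+}$ are bounded by $C(\|F\|_\infty+\|f_-\|_\infty)$.
\item If $F=0$ and $f_-=1$, then $u\ge c>0$.
\item If $f_-=0$ and $F$ is supported in $|x-x_0|\le\eps\le1$, then $\|u\|_{L^2}\le C\eps^{1/2}\|F\|_{L^2}$.
\end{enumerate}
The same holds for $P^*$ with data on $\Gamma_+$, and \eqref{green} remains true for every solution $v$ of $P^*v=F'$ with $F'$ bounded.
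\end{lemma}

\begin{proof}
We may take all functions real. Replace $k$ by $k-\min(k,k^*)1_{|\theta-\theta'|<\delta}$. This kernel is non-negative and integrable, and $\sigma$, $\sigma^*$ are unchanged. The classical theory \cite{DL} gives solutions, a comparison principle and Green's formula. We prove (1)--(3) uniformly in $\delta$.

For $x$ in a bounded set, $1-e^{-s}\le\min(1,|s|)$ gives
\[
Pe^{-Mx\cdot\theta}\le(-M+CM^m)e^{-Mx\cdot\theta}\le-e^{-Mx\cdot\theta}
\]
when $M$ is large. Comparison with multiples of $e^{-Mx\cdot\theta}$ gives (2). Comparison with multiples of $M'-e^{-Mx\cdot\theta}$, $M'$ large, gives (1). In the same way, $\omega_0=M'-e^{Mx\cdot\theta}$ is positive and $P^*\omega_0\ge c>0$.

Let $f_-=0$. Since $2uPu\ge P(u^2)$, every Lipschitz $\omega\ge0$ satisfies
\begin{equation}\label{kato}
(u^2,P^*\omega)\le2(F,\omega u).
\end{equation}
With $\omega=\omega_0$ we get $\|u\|_{L^2}^2\le CI$, where $I=(|F|,|u|)$. Next use a multiplier of Lions--Perthame type \cite{LP},
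\[
\omega=2-\theta\cdot(x-x_0)\,(\eps^2+|x-x_0|^2)^{-1/2}.
\]
We have $|L^*\omega|\le C$ and $-X\omega\ge0$, with $-X\omega\ge c/\eps$ on $|x-x_0|\le\eps$. So the integral of $u^2$ over that ball is at most $C\eps I$. Hence $I\le C\|F\|_{L^2}(\eps I)^{1/2}$, which proves (3).

Weak-$*$ limits as $\delta\to0$ are solutions and satisfy (1)--(3). Green's formula for a pair of solutions also passes to the limit, since each of its terms contains only one factor depending on $\delta$.

It remains to prove uniqueness. Let $F=0$ and $f_-=0$. Extend $u$ by $u|_{\Gamma_+}$ along the outgoing half-lines and by zero elsewhere. Then $Xu+1_\Omega Lu=0$ on $\R^n\times\Sp$. Let $J^x$ be a mollifier in $x$ of width $\eps$, let $J^\theta$ be one in $\theta$ of width $\eps^\gamma$, and put $J=J^xJ^\theta$. We claim that $(X+1_\Omega L)Ju\to0$ in $L^1_{\rm loc}$. There are three commutators to consider.

First, $[X,J]u=O(\eps^{\gamma-1})$. Second, $[J^\theta,L]u\to0$ in $L^2$ by Friedrichs' lemma, because $L$ is a pseudodifferential operator of order $m$ in $\theta$. Third, $LJ^\theta$ and $(\nabla_xL)J^\theta$ have norm $O(\eps^{-\gamma m})$ on $L^\infty$. Thus $[J^x,1_\Omega L]J^\theta u$ is $O(\eps^{-\gamma m})$ within distance $\eps$ of $\partial\Omega$ and $O(\eps^{1-\gamma m})$ elsewhere. This proves the claim.

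The function $Ju$ is smooth, uniformly bounded, and vanishes on the incoming boundary of a large ball. Inequality \eqref{kato} for $X+1_\Omega L$ on that ball, with $\omega=\omega_0$, shows that $Ju\to0$ in $L^2$. Therefore $u$ and $u|_{\Gamma_+}$ vanish.
\end{proof}

\subsection{The equation near a chord}
In the rest of this section the signs of the coefficients play no role. Extend $\sigma,b,b_0$ to $G^\gamma$ functions with compact support in $x\in\R^n$. Fix a chord through $\Omega$. Choose Euclidean coordinates $x=(x',t)$ in which it lies on the $t$ axis and has direction $e_n$, with $\bar\Omega\subset\{|t|<T\}$. Set
\[
\theta=\theta(p)=(p,1)/\ell_p,\quad\ell_p=\sqrt{1+|p|^2},\quad y=x'-tp,\quad z=(y,p)\in\R^{2d}.
\]
Then $\ell_pX=\partial_t$ and $dx\,d\theta=\ell_p^{-n}dt\,dz$. Changing $p$ to $p+w$ at fixed $x$ changes $z$ to $z+\Lambda_tw$, where $\Lambda_tw=(-tw,w)$. For small $r_0<1$, the lines of the \emph{tube} $|z|\le r_0$ cross $\partial\Omega$ transversally at $t=t_\pm(z)$, and $t_\pm\in G^\gamma$.

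If $U$ is supported in the tube, then for $|p|\le2$ we have $\ell_pLU=A(t)U$, where
\begin{equation}\label{A}
\begin{aligned}
A(t)U(z)&=q(t,z)U(z)+\int K(t,z,w)\big(U(z)-U(z+\Lambda_tw)\big)\,dw,\\
K&=\chi_1(p)\chi_0(w)\,\ell_p\ell_{p+w}^{-n}\,k(x,\theta(p+w),\theta(p)).
\end{aligned}
\end{equation}
Here $\chi_1,\chi_0$ are Gevrey cutoffs equal to $1$ for $|p|\le2$ and $|w|\le3$, respectively. The function $q\in G^\gamma$ is $\chi_1\ell_p$ times the sum of $\sigma$ and the part of $\int k\,d\theta'$ removed by $\chi_0$. All coefficients have compact support in $z$. We have
\[
A(t)e^{i\zeta\cdot z}=a(t,z,\Lambda_t^T\zeta)e^{i\zeta\cdot z},\qquad a(t,z,\eta)=q+\int K(1-e^{iw\cdot\eta})\,dw,
\]
and $|a|\le C(1+|\eta|)^m$.

\begin{lemma}\label{symbol}
Let $\lambda\ge1$, and let $v$ range over a compact subset of $\R^d\setminus0$.
\begin{enumerate}
\item In $G^\gamma$ with respect to $(t,z,v)$,
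\[
a(t,z,\lambda v)=\lambda^ma_m(t,z,v)+a_0(t,z)+O(\lambda^{m-1}).
\]
The function $a_m$ is real, even and homogeneous of degree $m$ in $v$. It depends only on $b(x,\theta,\theta)$, and $a_m(t,0,v)=c_{d,m}\,b(te_n,e_n,e_n)|v|^m$ with $c_{d,m}>0$.
\item If $L_1,L_2$ have the same $m$ and the same $b(x,\theta,\theta)$, then
\begin{equation}\label{h}
h(x,\theta)=\sigma_1-\sigma_2+\int_\Sp(k_1-k_2)(x,\theta',\theta)\,d\theta'
\end{equation}
is in $G^\gamma$, and $a_0^{(1)}-a_0^{(2)}=\chi_1\ell_ph$. Also $\sigma^*\in G^\gamma$, and $L$, $L^*$ have the same $a_m$ and $a_0$.
\item At points $(t,z)$ with $|p|\le2$ where $b=O(|w|^j)$, $j\ge1$, we have
\[
\int Ke^{i\lambda w\cdot v}dw=\lambda^{m-j}e_j(t,z,v)+O(\lambda^{m-j-1})
\]
uniformly, in $G^\gamma$ with respect to $v$. Here $e_j$ is continuous and homogeneous of degree $m-j$ in $v$. If $e_j(t,z,\cdot)=0$, then $b=O(|w|^{j+1})$ at $(t,z)$.
\end{enumerate}
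\end{lemma}

\begin{proof}
In this proof $\hat g(\eta)=\int ge^{iw\cdot\eta}dw$. The contribution of $b_0$ to $\hat K(\lambda v)$ is $O(\lambda^{-\infty})$ in $G^\gamma$. The contribution of $b$ to $K$ is $|w|^{-d-m}H(t,z,|w|,w/|w|)$, where $H(t,z,r,\omega)$ is Gevrey up to $r=0$. Taylor's formula in $r$ writes it as $\chi_0\sum_{i\le j}K_i$ plus a remainder of order $m-j-1$, with $K_i$ homogeneous of degree $-d-m+i$ in $w$. Here a kernel has \emph{order} $\mu$ if it is a sum, over dyadic $r\le C$, of terms $r^{-d-\mu}g_r(t,z,w/r)$, with $g_r$ bounded in $G^\gamma$ and supported in a fixed annulus.

Integration by parts gives $\hat g_r(r\lambda v)=O((r\lambda)^{-N})$ in $G^\gamma$ for $r\lambda\ge1$ and each $N$. For $r\lambda\le1$ it is $O(1)$ in $G^\gamma$. Summing over $r$, a kernel of order $\mu<0$ has Fourier transform $O(\lambda^\mu)$ in $G^\gamma$, and its integral in $w$ is Gevrey in $(t,z)$. The same estimate summed over large $r$ shows that $(1-\chi_0)K_i$ has Fourier transform $O(\lambda^{-\infty})$ in $G^\gamma$.

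This gives (1), with $a_m=\int K_0(1-e^{iw\cdot v})dw$. In (2), the singular parts of $k_1-k_2$ and $k-k^*$ have order $m-1$, and the formula for $a_0$ follows by letting $\lambda\to\infty$. For the pair $L,L^*$ the function $h$ is zero by the definition of $\sigma^*$. In (3), $K_i=0$ for $i<j$, and $e_j=\hat K_j$. If $\hat K_j$ vanishes off the origin, then $K_j$ is a polynomial. Its degree is not an integer, so $K_j=0$.
\end{proof}

\subsection{Oscillating solutions}
Let $W_\rho$ be the space of functions on $\R^{2d}$ whose Fourier transform is a measure with
\[
\|f\|_\rho=\int e^{\rho|\Xi|^\beta}\,d|\hat f|(\Xi)<\infty,
\]
normalized by $\|1\|_\rho=1$. It is a Banach algebra, and translations are isometries. Also $f=O(\|f\|_\rho)$ in $G^\gamma$. By \eqref{PW}, we may fix $\rho\le1$ so small that all the Gevrey functions used below, and their first two derivatives, lie in $W_\rho$. Since $|e^{is}-1|\le2|s|^\beta$,
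\begin{equation}\label{shift}
\|f(\cdot+z_0)-f\|_{\rho''}\le\frac{|z_0|^\beta}{\rho'-\rho''}\|f\|_{\rho'},\qquad\rho''<\rho'.
\end{equation}

Let $\zeta=(\xi,\eta_0)$, and put $\eta(t)=\Lambda_t^T\zeta=\eta_0-t\xi$ and $\lambda(t)=|\eta(t)|$. At fixed $x$ we have $\zeta\cdot z=\xi\cdot x'+\eta(t)\cdot p$. So if $f$ is supported in the tube and $g(\theta)$ is bounded in $G^\gamma$ near the support of $f$ over $x$, then \eqref{PW} gives
\begin{equation}\label{NS}
\Big|\int_\Sp g\,e^{i\zeta\cdot z}f\,d\theta\Big|\le Ce^{-c\lambda(t)^\beta}\|f\|_\rho .
\end{equation}

Take a Gevrey cutoff $\chi_2(v)$ supported in $|v|<1/2$ and equal to $1$ near $0$. When $\lambda=\lambda(t)\ge1$, define $G$ and $Q$ by
\begin{equation}\label{G}
\begin{aligned}
a(t,z,\eta(t)+\lambda v)\chi_2(v)&=\int G(t,z,w)e^{iw\cdot v}dw,\\
Q(t)f(z)&=\int G(t,z,w)f(z+\Lambda_tw/\lambda)\,dw .
\end{aligned}
\end{equation}
By Lemma~\ref{symbol} and \eqref{PW},
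\begin{equation}\label{Gest}
\|G(t,\cdot,w)\|_\rho\le C\lambda^me^{-c|w|^\beta}.
\end{equation}
Thus $Q(t)$ is bounded on $W_\rho$, with norm at most $C\lambda^m$. The operators $Q(t)$ and $e^{-i\zeta\cdot z}A(t)e^{i\zeta\cdot z}$ agree on $e^{i\Xi\cdot z}$ for $|\Xi|\le c\lambda$. Hence
\begin{equation}\label{AQ}
\|e^{-i\zeta\cdot z}A(t)(e^{i\zeta\cdot z}f)-Q(t)f\|_\infty\le Ce^{-c\lambda^\beta}\|f\|_\rho .
\end{equation}
Fix $\beta'$ with $m<\beta'<\beta$. The next lemma solves the equation in both directions of $t$.

\begin{lemma}\label{evol}
Let $\chi$ be a Gevrey cutoff supported in $|z|<r_0$ and equal to $1$ near a compact set $\cK$. Suppose that $\lambda(t)\ge\lambda_0$ and $\lambda(t)^m\le C\lambda_0^{\beta'}$ on an interval $I\subset[-T,T]$. Let $f$ solve $\partial_tf+Qf=0$ on $I$. Assume that for some $t_0\in I$, $f(t_0)$ is supported in $\cK$ and $\|f(t_0)\|_\rho\le e^{C\lambda_0^{\beta'}}$. Then for large $\lambda_0$ and all $t\in I$, $\theta\in\Sp$,
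\[
\|f(t)\|_\rho\le e^{C'\lambda_0^{\beta'}},\qquad|P(e^{i\zeta\cdot z}\chi f)|\le e^{-c\lambda_0^\beta}.
\]
\end{lemma}

\begin{proof}
The first bound is Gronwall's inequality. Consider the weight
\[
\exp\big(c_1\lambda_0^\beta\min(1,\operatorname{dist}(z,\cK))^\beta\big).
\]
Under the shift $\Lambda_tw/\lambda$ it changes by a factor at most $e^{Cc_1|w|^\beta}$. For small $c_1$, \eqref{Gest} shows that $Q$ has norm at most $C\lambda^m$ in the weighted supremum norm too. So $f=O(e^{-c\lambda_0^\beta})$ outside any fixed neighborhood of $\cK$.

In the integral defining $(\partial_t+Q)(\chi f)=[Q,\chi]f$, the integrand vanishes unless the shifted point is outside such a neighborhood or $|w|\ge c\lambda$. Hence $[Q,\chi]f=O(e^{-c\lambda_0^\beta})$. With \eqref{AQ}, this proves the second bound for $|p|\le2$. For the other directions only the off-diagonal part of $k$ contributes, and \eqref{NS} applies.
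\end{proof}

We call a quantity \emph{negligible} if it is $O(e^{-c\kappa^\beta})$ as $\kappa\to\infty$. It stays negligible after multiplication by $e^{C\kappa^m}$.

\begin{lemma}\label{beam}
Let $\zeta=\kappa(se,e)$, where $e\in\R^d$, $|e|=1$ and $|s|\le1/(2T)$. Let $\alpha_0\in G^\gamma$ be supported in $\cK$, with $\cK,\chi$ as above. There are functions
\[
U=e^{i\zeta\cdot z-\psi}\chi\alpha,\qquad V=e^{-i\zeta\cdot z+\psi}\chi\alpha^*
\]
such that $PU$ and $P^*V$ are negligible. The phase $\psi$ is $O(\kappa^m)$ in $G^\gamma$ and is determined by $a_m$, $t_-$ and $\zeta$. In the tube it vanishes at $t=t_-(z)$, and
\[
\psi=\kappa^m\int_{t_-(z)}^ta_m(t',z,e)(1-st')^m\,dt'+o(\kappa^m).
\]
Uniformly in $t$, $\alpha\to\alpha_0e^{-\int_0^ta_0}$ and $\alpha^*\to\alpha_0e^{\int_0^ta_0}$ in $W_{\rho/2}$.
\end{lemma}

\begin{proof}
Here $\eta(t)=\kappa(1-st)e$. Extend $t_-$ to a Gevrey function on $\R^{2d}$ with values in $[-T,T]$. Choose $N$ with $N(1-m)>m$, and put $\psi=\kappa^m\sum_{j<N}\kappa^{(m-1)j}\psi_j$. We require
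\begin{equation}\label{HJ}
\partial_t\psi=\sum_{|\nu|<N}\frac1{\nu!}\partial_\eta^\nu a_m(t,z,\eta(t))\,(i\Lambda_t^T\nabla_z\psi)^\nu+O(\kappa^{m-N(1-m)}).
\end{equation}
Equating powers of $\kappa^{m-1}$ expresses $\partial_t\psi_j$ through $\psi_0,\dots,\psi_{j-1}$. Integrating from $t_-(z)$ gives Gevrey functions $\psi_j$ with compact support in $z$, and \eqref{HJ} holds in $W_\rho$.

Let $Z=\psi(t,z)-\psi(t,z+\Lambda_tw/\lambda)$ and $Z_1=-\lambda^{-1}w\cdot\Lambda_t^T\nabla_z\psi$. Then
\begin{equation}\label{Z}
\|Z\|_\rho\le C\kappa^m\min(1,|w|/\kappa)\le C\kappa^{m-\beta}|w|^\beta,\qquad\|Z-Z_1\|_\rho\le C\kappa^{m-2}|w|^2 .
\end{equation}
Since $m<\beta$, the product $Ge^Z$ still satisfies \eqref{Gest}. Expand $e^Z$ to order $N$, with remainder bounded by $\|Z\|_\rho^Ne^{\|Z\|_\rho}$, and replace $Z$ by $Z_1$ in the polynomial part. After integration against $G$, the two errors are $O(\kappa^{m-N(1-m)})$ and $O(\kappa^{2m-2})$. By \eqref{G}, $\int G\,(iw)^\nu dw=\lambda^{|\nu|}\partial_\eta^\nu a$. Lemma~\ref{symbol} and \eqref{HJ} therefore give
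\[
r_\kappa:=\int Ge^Z\,dw-\partial_t\psi-a_0\longrightarrow0\quad\text{in }W_\rho .
\]

Apply Lemma~\ref{evol} on $[-T,T]$ with $f(0)=e^{-\psi(0)}\alpha_0$, and set $\alpha=e^\psi f$. Then $PU$ is negligible, and $\partial_t\alpha+a_0\alpha+R\alpha=0$, where
\[
R\alpha=r_\kappa\alpha+\int Ge^Z\big(\alpha(z+\Lambda_tw/\lambda)-\alpha(z)\big)\,dw .
\]
By \eqref{shift},
\[
\|R\alpha\|_{\rho''}\le\frac{\epsilon_\kappa}{\rho'-\rho''}\|\alpha\|_{\rho'},\qquad0<\rho''<\rho'\le\rho,
\]
with $\epsilon_\kappa=C(\|r_\kappa\|_\rho+\kappa^{m-\beta})\to0$. The same bound holds after conjugation by $e^{\int_0^ta_0}$. We now use Ovsyannikov's argument. In the $j$-th term of the Picard series for $e^{\int_0^ta_0}\alpha$, decrease the radius by $\rho/(2j)$ at each step. That term has norm at most $(C\epsilon_\kappa j)^j/j!$ in $W_{\rho/2}$. The sum over $j\ge1$ is $O(\epsilon_\kappa)$, which proves the limit of $\alpha$.

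For $V$, apply the same construction to $X-L^*$ and $-\zeta$. By Lemma~\ref{symbol}(2), $a_m$ and $a_0$ are replaced by $-a_m$ and $-a_0$. Since $a_m$ is even, the phase is $-\psi$.
\end{proof}

We also need solutions that pass through a point where $\lambda(t)=0$.

\begin{lemma}\label{focus}
Suppose that $x=0$ lies in $\Omega$. Let $\varphi\in C_0^\infty(\R^d\setminus0)$ and $\check\varphi(y)=\int\varphi(\xi)e^{i\xi\cdot y}d\xi$. Let $g(p)$ and $\chi_3(y)$ be Gevrey functions supported in balls of radius $r_0/2$ about $0$, with $\chi_3(0)=1$. Fix $\delta\in(0,1)$ and put $\eps=\kappa^{\delta-1}$. There is a Lipschitz function
\[
U=\kappa^{-d}\int\varphi(\xi/\kappa)e^{i\xi\cdot y}f_\xi(t,z)\,d\xi,
\]
with all $f_\xi(t)$ supported in a fixed compact subset of $|z|<r_0$, such that
\begin{enumerate}
\item $\|f_\xi(t)\|_\rho\le C\exp\big(C(\kappa|t|)^{\beta'}\big)$ for $|t|\le T$,
\item $U=\check\varphi(\kappa y)\chi_3(y)g(p)$ for $|t|\le\eps$,
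\item $PU=O(\kappa^\delta)$ for $|x|\le3\eps$, and $PU=O(\kappa^{-\infty})$ elsewhere.
\end{enumerate}
The same holds for $P^*$.
\end{lemma}

\begin{proof}
Take $\zeta=(\xi,0)$, so that $\lambda(t)$ is comparable to $\kappa|t|$. Set $f_\xi=\chi_3g$ for $|t|\le\eps$. Let $\delta_j=\delta(\beta'/m)^j$ and $t_j=\min(T,\kappa^{\delta_j-1})$. Then $t_0=\eps$, and $t_j=T$ after a number of steps independent of $\kappa$. On each of the intervals $t_j\le\pm t\le t_{j+1}$, Lemma~\ref{evol} applies with $\lambda_0$ comparable to $\kappa^{\delta_j}$.

Use it successively, moving away from $t=0$. At each step start from the last value obtained, and take a new cutoff $\chi$ equal to $1$ near the support of the previous one. Let $f_\xi$ be the resulting function $\chi f$. It is continuous in $t$ and satisfies (1) and (2). For $|t|\ge\eps$ we get $PU=O(e^{-c\kappa^{\delta\beta}})$.

For $|t|\le\eps$ we have $PU=LU$, and $U$ has Lipschitz norm $O(\kappa^\delta)$ in $\theta$. If also $|x|\ge3\eps$, then $|y|\ge\eps$ on the support of $U$, and this norm is $O(\kappa^{-\infty})$.
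\end{proof}

\section{Main theorems}\label{sec_main}

Let $(\sigma_j,k_j)$, $j=1,2$, be admissible of orders $m_j$, with linear albedo operators $\cA_j$. We write $b_j$ for the numerator in \eqref{kernel} belonging to $k_j$.

\begin{theorem}\label{main}
Let $n\ge3$ and $\cA_1=\cA_2$. Then $m_1=m_2$, and there is a function $\Phi$ on $\Omega\times\Sp$ such that
\begin{equation}\label{gauge}
\begin{aligned}
k_2(x,\theta',\theta)&=\frac{\Phi(x,\theta)}{\Phi(x,\theta')}\,k_1(x,\theta',\theta),\\
\theta\cdot\nabla_x\log\Phi&=\sigma_1-\sigma_2+\int_\Sp(k_1-k_2)(x,\theta',\theta)\,d\theta'.
\end{aligned}
\end{equation}
The function $\Phi$ is locally of class $G^\gamma$, lies between two positive constants, and tends to $1$ at both ends of every chord.
\end{theorem}

The relations \eqref{gauge} say that $P_2\Phi=\Phi P_1$. This is the gauge of \cite{ST}. It cannot be excluded, because multiplication by $\Phi$ does not change boundary values. The proof occupies this section, and $n\ge3$ is used only at its very end.

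Given Lipschitz functions $U,V$, put $E=P_1U$ and $E'=P_2^*V$. Define $r,r'$ by
\[
P_1r=-E,\quad r|_{\Gamma_-}=0,\qquad P_2^*r'=-E',\quad r'|_{\Gamma_+}=0 .
\]
Let $f_-=U|_{\Gamma_-}$. By \eqref{green}, the solution of $P_2u=0$ with data $f_-$ satisfies $\cB(u,V+r')=0$. Therefore
\[
\cB(U+r,V+r')=\int_{\Gamma_+}(\cA_1f_--\cA_2f_-)V\,\mathbf n\cdot\theta .
\]
Moreover $\cB(r,r')=0$. So whenever the integral on the right vanishes,
\begin{equation}\label{id}
\cB(U,V)+\cB(r,V)+\cB(U,r')=0 .
\end{equation}

Take $U$ from Lemma~\ref{beam} for $P_1$ and $V$ from that lemma for $P_2^*$, with the same $\zeta$ and $\alpha_0$. Then $r,r'$ and their boundary values are negligible by Lemma~\ref{direct}. By \eqref{id},
\begin{equation}\label{ends}
\cB(U,V)=\int\Big[e^{\psi^{(2)}-\psi^{(1)}}\chi^2\alpha\alpha^*\Big]_{t=t_-(z)}^{t=t_+(z)}\,\ell_p^{-n-1}dz\quad\text{is negligible.}
\end{equation}

\subsection{Reconstruction of the leading singularity of $k$}

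We will twice use the following observation. If $g$ is continuous on $[t_-,t_+]$ and $\mu$ is not a non-negative integer, then
\begin{equation}\label{moments}
\int_{t_-}^{t_+}g(t)(1-st)^\mu\,dt=0\ \text{ for all small }s\quad\Longrightarrow\quad g=0 .
\end{equation}
Indeed, the Taylor coefficients in $s$ are non-zero multiples of the moments of $g$.

\begin{theorem}\label{thm_b}
Let $n\ge2$ and $m_1\ge m_2$. Consider a chord through $\Omega$ from $x_-$ to $x_+$ with direction $\theta_0$, and neighborhoods $\mathcal O_\pm\subset\Gamma_\pm$ of $(x_\pm,\theta_0)$. Suppose that $\cA_1f_-=\cA_2f_-$ on $\mathcal O_+$ for all $f_-$ supported in $\mathcal O_-$. If $m_1=m_2$, then $b_1(x,\theta_0,\theta_0)=b_2(x,\theta_0,\theta_0)$ at every point of the chord. If $m_1>m_2$, then $b_1(x,\theta_0,\theta_0)=0$ there.
\end{theorem}

\begin{proof}
Put $m=m_1$. Let $g(t)=(b_1-b_2)(te_n,e_n,e_n)$ if $m_1=m_2$, and $g(t)=b_1(te_n,e_n,e_n)$ otherwise. On the line $z=0$, at $t=t_+$,
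\[
\kappa^{-m}(\psi^{(1)}-\psi^{(2)})\longrightarrow c_{d,m}\int_{t_-}^{t_+}g(t)(1-st)^m\,dt .
\]
Suppose that this limit is positive for some $s$. In a thin enough tube, \eqref{ends} is valid and $e^{\psi^{(2)}-\psi^{(1)}}\to0$ uniformly at $t=t_+(z)$. At $t=t_-(z)$ both phases vanish, and $\chi^2\alpha\alpha^*$ tends to $\alpha_0^2$ times a positive function. For real $\alpha_0\not\equiv0$ this contradicts \eqref{ends}. If the limit is negative, exchange the two media in \eqref{ends}. So the limit is zero for all small $s$, and $g=0$ by \eqref{moments}.
\end{proof}

From now on $\cA_1=\cA_2$. Theorem~\ref{thm_b} gives $m_1=m_2=:m$ and $b_1=b_2$ on the diagonal for $x\in\bar\Omega$. Adding $(b_1-b_2)(x,\theta,\theta)$ to the extension of $b_2$, we arrange this for all $x$. The two phases are then equal to a common $\psi$.

\subsection{Reconstruction of $\sigma$}

\begin{theorem}\label{thm_h}
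Let $n\ge2$ and $\cA_1=\cA_2$. Then the function $h$ in \eqref{h} has zero integral over every chord.
\end{theorem}

\begin{proof}
By Lemmas~\ref{symbol} and \ref{beam}, uniformly in the tube,
\begin{equation}\label{UV}
UV=\chi^2\alpha\alpha^*\longrightarrow\alpha_0(z)^2\exp\Big(-\int_0^t\ell_ph\,dt'\Big).
\end{equation}
Let $\kappa\to\infty$ in \eqref{ends}, and then let $\alpha_0$ concentrate at $z=0$. The exponential takes the same value at $t_-(0)$ and at $t_+(0)$.
\end{proof}

Define $\Phi$ by $X\log\Phi=h$ and $\Phi=1$ on $\Gamma_-$. Then $\log\Phi$ is bounded, and $\Phi=1$ on $\Gamma_+$ by Theorem~\ref{thm_h}. In each tube, $\Phi$ is of class $G^\gamma$ up to $\partial\Omega$. We have obtained the second relation in \eqref{gauge}. It remains to show that
\[
\mathsf k(x,\theta',\theta)=k_2(x,\theta',\theta)\Phi(x,\theta')-\Phi(x,\theta)k_1(x,\theta',\theta)
\]
vanishes. This kernel has the form \eqref{kernel}, with numerator $\mathsf b=b_2\Phi(x,\theta')-\Phi(x,\theta)b_1$. The numerator vanishes on the diagonal.

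\subsection{Reconstruction of $k$}

Let $U,V$ be Lipschitz and supported in the interiors of tubes, possibly different ones. Then $\Phi U$ and $\Phi V$ are Lipschitz. Since $X\Phi=h\Phi$, a direct calculation gives
\begin{align*}
DU&:=\Phi P_1U-P_2(\Phi U)=\int_\Sp\mathsf k(x,\theta',\theta)U(x,\theta')\,d\theta',\\
D^*V&:=P_1^*(\Phi V)-\Phi P_2^*V=\int_\Sp\mathsf k(x,\theta,\theta')V(x,\theta')\,d\theta'.
\end{align*}
Because $\Phi=1$ on $\Gamma_\pm$, formula \eqref{green} yields
\begin{align*}
\cB(U,V)&=\cB(\Phi U,V)=(\Phi E-DU,V)-(\Phi U,E'),\\
\cB(r,V)&=\cB(r,\Phi V)=-(E,\Phi V)-(r,D^*V+\Phi E'),\\
\cB(U,r')&=\cB(\Phi U,r')=(\Phi E-DU,r')+(\Phi U,E').
\end{align*}
Adding these and using \eqref{id}, we obtain
\begin{equation}\label{key}
(DU,V)=(\Phi E-DU,r')-(r,D^*V+\Phi E').
\end{equation}

\begin{lemma}\label{flat}
Let $n\ge2$ and $\cA_1=\cA_2$. Then $\mathsf b$ vanishes to infinite order at $\theta'=\theta$, for all $x\in\Omega$.
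\end{lemma}

\begin{proof}
Assume that $\mathsf b=O(|\theta-\theta'|^j)$ for some $j\ge1$. Use the functions $U,V$ of Lemma~\ref{beam} in \eqref{key}. The functions $E,E',r,r'$ are negligible, while $DU$ and $D^*V$ are $O(e^{C\kappa^m})$. So $(DU,V)$ is negligible.

This pairing involves only the values of $\Phi$ in the tube. To compute it we may replace $\Phi$ by a global Gevrey function with those values. Apply Lemma~\ref{symbol}(3) to $\mathsf k$, and define $\mathsf G$ as in \eqref{G} from the symbol in that statement. At points of the tube with $x\in\Omega$ we have $|\mathsf G|\le C\kappa^{m-j}e^{-c|w|^\beta}$. As in \eqref{AQ}, up to a negligible error,
\[
\ell_p\,e^{-i\zeta\cdot z+\psi}DU=\int\mathsf G\,e^Z\,(\chi\alpha)(t,z+\Lambda_tw/\lambda)\,dw .
\]
By \eqref{Z} and the boundedness of $\alpha$ in $W_{\rho/2}$, the right hand side equals
\[
\kappa^{m-j}\big(e_j(t,z,e)(1-st)^{m-j}\chi\alpha+o(1)\big)
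\]
uniformly. Multiply by $\ell_p^{-1}\chi\alpha^*$, integrate, and use \eqref{UV}. Letting $\kappa\to\infty$ and then concentrating $\alpha_0$ at $z=0$, we get
\[
\int_{t_-}^{t_+}e_j(t,0,e)\,e^{-\int_0^th}\,(1-st)^{m-j}\,dt=0 .
\]
By \eqref{moments}, $e_j(t,0,e)=0$ for all $e$. So $\mathsf b=O(|\theta-\theta'|^{j+1})$ along the chord. The chord was arbitrary, and the lemma follows by induction.
\end{proof}

It follows that $\mathsf k$ is Gevrey across the diagonal. Indeed, Taylor's formula for the flat function $\mathsf b$ gives
\[
|\partial_w^\nu\mathsf b|\le C^{1+|\nu|+i}(|\nu|+i)!^\gamma\,|w|^i/i!\qquad\text{for all }i .
\]
When $l$ derivatives fall on $|\theta-\theta'|^{-d-m}$, they produce at most $C^{l+1}l!\,|w|^{-d-m-l}$, and we take $i=l+n$. Away from the diagonal, the value of $\Phi$ at the angle not being differentiated is just a bounded factor. Thus $\mathsf k$ is bounded in $G^\gamma$ with respect to either angle, as long as that angle stays in a compact part of a tube. This bound is uniform in $x\in\Omega$ and in the other angle.

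\begin{proof}[End of the proof of Theorem~\ref{main}]
Fix a point of $\Omega$, which we take as the origin, and directions $\theta_0\ne\pm\theta_1$. Take $U$ from Lemma~\ref{focus} for $P_1$ along $\theta_0$, with data $\varphi,g$. Take $V$ from that lemma for $P_2^*$ along $\theta_1$, with data $\varphi_1,g_1$. Choose the tubes so thin that no direction of one is parallel to a direction of the other.

\emph{The right hand side of \eqref{key}.} For $|x\cdot\theta_0|\ge\eps$, estimate \eqref{NS} and Lemma~\ref{focus}(1) give $DU=O(\kappa^{-\infty})$, because $\beta'<\beta$. For $|x\cdot\theta_0|\le\eps$ we use Lemma~\ref{focus}(2). Altogether, $DU=O(1)$ for $|x|\le3\eps$, and $DU=O(\kappa^{-\infty})$ elsewhere. The same holds for $D^*V$. Together with Lemma~\ref{focus}(3), this shows that $E,E',DU,D^*V$ are $O(\kappa^\delta\eps^{n/2})$ in $L^2$. By Lemma~\ref{direct}(1) and (3), $r$ and $r'$ are $O(\kappa^\delta\eps^{(n+1)/2})$ in $L^2$. Hence, for small $\delta$,
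\begin{equation}\label{small}
|(DU,V)|\le C\kappa^{2\delta}\eps^{n+1/2}=o(\kappa^{-n}).
\end{equation}

\emph{The left hand side of \eqref{key}.} On the supports of $U$ and $V$, the kernel $\mathsf k$ is Gevrey in both angles jointly. Applying \eqref{PW} in both, as in \eqref{NS}, we get
\[
\Big|\int_\Sp(DU)V\,d\theta\Big|\le C\prod_{j=0,1}\exp\big(C|\kappa x\cdot\theta_j|^{\beta'}-c|\kappa x\cdot\theta_j|^\beta\big).
\]
So, up to $O(\kappa^{-\infty})$, only the set where $|x\cdot\theta_0|\le\eps$ and $|x\cdot\theta_1|\le\eps$ contributes. There $U$ and $V$ are given by Lemma~\ref{focus}(2).

Let $y_j(x,\theta)\in\theta_j^\perp$ be the projection of $x$ along $\theta$. Rescale $x$ by $\kappa$. The product $\check\varphi(y_0(x,\theta'))\check\varphi_1(y_1(x,\theta))$ decreases rapidly in $x$, uniformly in the angles, since $\theta'$ and $\theta$ are not parallel. By dominated convergence,
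\begin{gather*}
\kappa^n(DU,V)\longrightarrow\iint\mathsf k(0,\theta',\theta)\,I(\theta',\theta)\,g(\theta')g_1(\theta)\,d\theta'd\theta,\\
I(\theta',\theta)=\int_{\R^n}\check\varphi(y_0(x,\theta'))\,\check\varphi_1(y_1(x,\theta))\,dx .
\end{gather*}
The limit is zero by \eqref{small}. The function $I$ is continuous, so concentrating $g$ and $g_1$ gives $\mathsf k(0,\theta_0,\theta_1)I(\theta_0,\theta_1)=0$. Integrating first over the plane spanned by $\theta_0$ and $\theta_1$, we find
\[
I(\theta_0,\theta_1)=\frac{(2\pi)^n}{\sqrt{1-(\theta_0\cdot\theta_1)^2}}\int_{\theta_0^\perp\cap\theta_1^\perp}\varphi(\xi)\varphi_1(-\xi)\,d\xi .
\]
Since $n\ge3$, the subspace $\theta_0^\perp\cap\theta_1^\perp$ is non-trivial, and we can choose $\varphi,\varphi_1$ so that this integral is not zero. Thus $\mathsf k(0,\theta_0,\theta_1)=0$. By continuity $\mathsf k=0$, which is the first relation in \eqref{gauge}.
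\end{proof}

\begin{remark}\label{sym}
Suppose that $k_1,k_2$ are positive and symmetric in $(\theta',\theta)$, and that $\sigma_1,\sigma_2$ are even in $\theta$. The first relation in \eqref{gauge} forces $\Phi=\Phi(x)$, so $k_1=k_2$. The second then equates an odd and an even function of $\theta$, so $\sigma_1=\sigma_2$.
\end{remark}

\section{Isotropic media and two photon absorption}\label{sec_iso}

We return to the nonlinear equation \eqref{model}, with $\sigma_b\in L^\infty(\Omega)$. By Lemma~\ref{direct}(1) and the contraction principle, it has a unique small bounded solution for small bounded $f_-$. This defines the nonlinear albedo operator. We call a medium \emph{isotropic} if $\sigma=\sigma(x)$ and $k$ depends on the angles only through $\theta\cdot\theta'$.

\begin{theorem}\label{thm_iso}
Let $(\sigma_j,k_j)$, $j=1,2$, be admissible and isotropic, and let $\sigma_{b,j}\in L^\infty(\Omega)$. If $n=2$, assume also that in both media $b_0=0$ and $b$ is real analytic in $(\theta',\theta)$. If the nonlinear albedo operators agree on all small $f_-\ge0$, then
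\[
\sigma_1=\sigma_2,\qquad k_1=k_2,\qquad\sigma_{b,1}=\sigma_{b,2}\ \text{ a.e.}
\]
\end{theorem}

\begin{proof}
For boundary data $\delta f_-$, the solution is $\delta u+\delta^2u_2+O(\delta^3)$ in $L^\infty$, including its values on $\Gamma_+$. Here
\[
Pu=0,\quad u|_{\Gamma_-}=f_-,\qquad Pu_2=-\sigma_b\aver uu,\quad u_2|_{\Gamma_-}=0 .
\]
The first order terms give $\cA_1=\cA_2$. By isotropy, the function $h$ in \eqref{h} depends on $x$ only. Theorem~\ref{thm_h} and the injectivity of the X-ray transform give $h=0$, so $\Phi=1$. If $n\ge3$, Theorem~\ref{main} gives $k_1=k_2$. If $n=2$, then $b_1-b_2$ is analytic in the angles and flat on the diagonal by Lemma~\ref{flat}, so again $k_1=k_2$. Now $h=0$ means $\sigma_1=\sigma_2$. Write $P=P_1=P_2$.

Let $\sigma_\Delta=\sigma_{b,1}-\sigma_{b,2}$. The second order terms, formula \eqref{green} and polarization show that
\begin{equation}\label{second}
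\big(\sigma_\Delta(\aver u\tilde u+\aver{\tilde u}u),\,v\big)=0
\end{equation}
for all bounded solutions of $Pu=P\tilde u=P^*v=0$. As in \cite{SZ}, we use a positive background solution: let $\tilde u$ have boundary data $1$. Take $u=U+r$ and $v=V+r'$, with $U,V$ from Lemma~\ref{beam}.

By \eqref{NS}, $\aver u$ is negligible, and hence so is $\aver u\tilde uv$. By \eqref{UV}, $uv\to\alpha_0^2$ uniformly. So \eqref{second} gives
\[
\int\alpha_0(z)^2\,\ell_p^{-n}\int_{t_-(z)}^{t_+(z)}\sigma_\Delta\aver{\tilde u}\,dt\,dz=0 .
\]
The tube and $\alpha_0$ are arbitrary. Therefore the X-ray transform of the bounded function $\sigma_\Delta\aver{\tilde u}$ vanishes almost everywhere, and so does that function. Since $\aver{\tilde u}>0$ by Lemma~\ref{direct}(2), we conclude that $\sigma_\Delta=0$.
\end{proof}

The recovery of $\sigma_b$ used only $P_1=P_2$, so it also applies to the anisotropic media of Remark~\ref{sym}. For the fractional Fokker--Planck kernel $b(x)|\theta-\theta'|^{-d-2s}$ with $s<1/2$, Theorem~\ref{thm_iso} determines $s$, $b$, $\sigma$ and $\sigma_b$ in every dimension $n\ge2$, provided that $b,\sigma\in G^\gamma$ with $\gamma<1/(2s)$.

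\begin{thebibliography}{99}

\bibitem{AS} R.~Alonso and W.~Sun. The radiative transfer equation in the forward-peaked regime. {\em Comm. Math. Phys.}, 338:1233--1286, 2015.

\bibitem{Bal} G.~Bal. Inverse transport theory and applications. {\em Inverse Problems}, 25:053001, 2009.

\bibitem{BJ} G.~Bal and A.~Jollivet. Stability estimates in stationary inverse transport. {\em Inverse Probl. Imaging}, 2:427--454, 2008.

\bibitem{BP} G.~Bal and B.~Palacios. Pencil-beam approximation of fractional Fokker--Planck. arXiv:2012.01906, 2020.

\bibitem{BP2} G.~Bal and B.~Palacios. Fermi pencil beams and off-axis laser detection. arXiv:2109.14023, 2021.

\bibitem{CZ} L.~Cattabriga and L.~Zanghirati. Fourier integral operators of infinite order on Gevrey spaces. Applications to the Cauchy problem for certain hyperbolic operators. {\em J. Math. Kyoto Univ.}, 30:149--192, 1990.

\bibitem{CLW} K.~Chen, Q.~Li, and L.~Wang. Stability of inverse transport equation in diffusion scaling and Fokker--Planck limit. arXiv:1708.03063, 2017.

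\bibitem{CS} M.~Choulli and P.~Stefanov. An inverse boundary value problem for the stationary transport equation. {\em Osaka J. Math.}, 36:87--104, 1999.

\bibitem{DL} R.~Dautray and J.-L. Lions. {\em Mathematical Analysis and Numerical Methods for Science and Technology}, Vol.~6. Springer, 1993.

\bibitem{GPR} C.~Gomez, O.~Pinaud, and L.~Ryzhik. Hypoelliptic estimates in radiative transfer. {\em Comm. Partial Differential Equations}, 41:150--184, 2016.

\bibitem{GS} H.~Grebnev and P.~Stefanov. High frequency wave propagation for the viscoelastic wave equation with singular memory. arXiv:2608.30138, 2026.

\bibitem{LUZ} R.-Y. Lai, G.~Uhlmann, and H.~Zhou. Recovery of coefficients in semilinear transport equations. arXiv:2207.10194, 2022.

\bibitem{LP} P.-L. Lions and B.~Perthame. Lemmes de moments, de moyenne et de dispersion. {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 314:801--806, 1992.

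\bibitem{RZ} K.~Ren and Y.~Zhong. Forward and inverse problems of a semilinear transport equation. arXiv:2509.06183, 2025.

\bibitem{Rodino} L.~Rodino. {\em Linear Partial Differential Operators in Gevrey Spaces}. World Scientific, 1993.

\bibitem{Rogers} J.~D. Rogers, A.~J. Radosevich, J.~Yi, and V.~Backman. Modeling light scattering in tissue as continuous random media using a versatile refractive index correlation function. {\em IEEE J. Sel. Top. Quantum Electron.}, 20(2):7000514, 2014.

\bibitem{ST} P.~Stefanov and A.~Tamasan. Uniqueness and non-uniqueness in inverse radiative transfer. {\em Proc. Amer. Math. Soc.}, 137:2335--2344, 2009.

\bibitem{SU} P.~Stefanov and G.~Uhlmann. Optical tomography in two dimensions. {\em Methods Appl. Anal.}, 10:1--9, 2003.

\bibitem{SZ} P.~Stefanov and Y.~Zhong. Inverse boundary problem for the two photon absorption transport equation. arXiv:2104.06566, 2021.

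\end{thebibliography}

\end{document}
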